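# Necessary and sufficient conditions for the nonperturbative equivalence of cut-off and dimensional regularization in quenched QED₄

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the fermion Dyson–Schwinger equation of quenched QED₄ with the Curtis–Pennington vertex. A cut-off with shifted centres differs from dimensional regularization only by a finite change of coupling, $\alpha\to\alpha/(1+\delta)$, with $\delta$ explicit. For the nonlinear massive equation at sufficiently small coupling, imposed above an infrared end point, we prove existence, uniqueness and convergence in both schemes, with rates. The two limits coincide if and only if $\delta=0$. The massless equation is solved at every coupling in gauges $\xi>0$. There the modified cut-off agrees with dimensional regularization if and only if $\alpha\xi\le4\pi$. Finally, an explicit transverse vertex shows that translational invariance is not a sufficient condition for equivalence.

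## I. INTRODUCTION

A momentum cut-off is the simplest regulator for a truncated Dyson–Schwinger equation (DSE). It is not invariant under shifts of the loop momentum, however, and the resulting error can survive renormalization. For quenched QED₄ with the Curtis–Pennington (CP) vertex [1,2], Dong, Munczek and Roberts [3] identified a spurious term and proposed to drop it. Dimensional regularization needs no such correction, and was implemented nonperturbatively in Refs. [4,5].

Kızılersü, Sizer and Williams [6] compared the two schemes. They gave a prescription, fixed at one loop, for restoring translational invariance, and found close numerical agreement with dimensional regularization. They left open whether translational invariance is sufficient. Later work wrote the equations without a regulator [7], confirmed the agreement numerically [8], and treated the unquenched theory [9]. For a single integral of a symbol of non-integer order, translational invariance is known to determine the regularization [10]. To our knowledge there has been no proof that the *solutions* of the massive CP equation converge to a common limit.

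Here we establish four results.

1. At any coupling, limits of suitably bounded solutions obey one regulator-free equation, with coupling $\alpha$ in dimensional regularization and $\alpha/(1+\delta)$ with a cut-off (Theorem 1). The special case relating the critical couplings of the naive and modified cut-offs is Eq. (1) of Ref. [5].
2. The massless dimensionally regularized solution tends to a power with exponent $\min(\alpha\xi/4\pi,1)$, whereas the modified cut-off gives $\alpha\xi/4\pi$ (Theorem 2).
3. At small coupling the massive solutions exist, are unique in a specified class and converge. The schemes agree exactly when $\delta=0$ (Theorem 3, the main result).
4. There are vertices for which the prescription of Ref. [6] fails at two loops (Theorem 4).

Sec. II sets up the equations, Sec. III contains the theorems and proofs, and Sec. IV states what remains open.

## II. FERMION DYSON–SCHWINGER EQUATION IN QUENCHED QED₄

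We work in Euclidean dimension $D=4-2\epsilon$ and put $x=p^2$, $y=k^2$, $q=k-p$. The propagator is $S^{-1}(p)=i\not p\,A+B$, with $F=1/A$ and $M=B/A$. It obeys

$$
Z_2^{-1}S^{-1}(p)=i\not p+m_0+e^2\nu^{2\epsilon}\!\int\!\frac{d^Dk}{(2\pi)^D}\,\gamma_\mu S(k)\Gamma_\rho(k,p)\,\frac1{q^2}\Big[\delta_{\mu\rho}-(1-\xi)\frac{q_\mu q_\rho}{q^2}\Big].\tag{2.1}
$$

With $\Delta A=[A(y)-A(x)]/(y-x)$, and $\Delta B$ defined likewise, the CP vertex is

$$
\Gamma_\rho=\tfrac12[A(x)+A(y)]\gamma_\rho+(k+p)_\rho\big[\tfrac12(\not k+\not p)\Delta A-i\Delta B\big]+\tau\big[(y-x)\gamma_\rho-(k+p)_\rho\not q\big],
$$

$$
\tau=\frac{(x+y)[A(y)-A(x)]}{2\{(y-x)^2+[M^2(x)+M^2(y)]^2\}}.
$$

Write the loop term in (2.1) as $i\not p\,\Sigma_v+\Sigma_s$. Then

$$
F(1+\Sigma_v)=Z_2^{-1},\qquad M(1+\Sigma_v)-\Sigma_s=m_0.\tag{2.2}
$$

The constants on the right are fixed by the renormalization conditions. The renormalized equations therefore say that the left sides do not depend on $x$.

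### A. The integrands

Introduce

$$
t=\ln x,\quad r=\ln\frac yx,\quad z=e^r-1,\quad f=\frac{F(y)}{F(x)},\quad \ell=\frac{M(x)}{\sqrt x},\quad \ell'=\frac{M(y)}{\sqrt x},
$$

$$
\omega=\ell^2+\ell'^2,\qquad P=\frac y{y+M^2(y)},\qquad \lambda=\frac\alpha{4\pi},\qquad \lambda_\epsilon=\frac{\lambda(4\pi\nu^2)^\epsilon}{\Gamma(2-\epsilon)},
$$

$$
G=1+\frac{(1-f)(2z-\omega^2)}{2(z^2+\omega^2)},\qquad Q=\frac{(1-f)(2+z)\omega^2}{2(z^2+\omega^2)}+\ell'(\ell'-f\ell).
$$

Let $n=p-q\,(p\cdot q)/q^2$, so that $n\cdot q=0$ and $n\cdot k=n\cdot p=n^2$. The transverse photon projector turns $k+p$ into $2n$. In the longitudinal part we use the Ward identity $iq\cdot\Gamma=S^{-1}(k)-S^{-1}(p)$. Taking traces gives

$$
\Sigma_v=\lambda_\epsilon\!\int\! dr\,y^{-\epsilon}\langle I_T+I_L+I_O\rangle,\qquad \Sigma_s=\lambda_\epsilon\sqrt x\!\int\! dr\,y^{-\epsilon}\langle I'_T+I'_L\rangle ,
$$

where $\langle\cdot\rangle$ averages over the angle $\vartheta$ between $k$ and $p$. With vectors measured in units of $|p|$,

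$$
\begin{aligned}
I_T&=\frac{e^rP}{q^2}\Big[G\big((D-1)k\cdot p-2n^2\big)-\frac{2n^2Q}z\Big], &
I'_T&=\frac{e^rP}{q^2}\Big[(D-1)G\ell'-\frac{2n^2f(\ell'-\ell)}z\Big],\\
I_L&=\frac{\xi e^rPf}{q^4}\,(k\cdot q+\ell\ell'\,p\cdot q), &
I'_L&=\frac{\xi e^rPf}{q^4}\,(\ell\,k\cdot q-\ell'\,p\cdot q),\\
I_O&=-\xi e^{2r}\,\frac{p\cdot q}{q^4}.
\end{aligned}\tag{2.3}
$$

The term $I_O$ is the one removed in Ref. [3]. It integrates to zero for $D<4$.

### B. Angular integrals

Put $w=e^{-|r|}$ and $H(w)={}_2F_1(1,\epsilon;2-\epsilon;w)$. The basic average [4] is

$$
h_0(r)\equiv e^r\langle q^{-2}\rangle=\min(1,e^r)\,H(w).
$$

Differentiation gives

$$
h_1\equiv e^r\Big\langle\frac{k\cdot q}{q^4}\Big\rangle=h_0-h_0',\qquad h_2\equiv-e^r\Big\langle\frac{p\cdot q}{q^4}\Big\rangle=h_0'.
$$

One integration by parts in $\vartheta$ gives

$$
2\langle n^2/q^2\rangle=(D-1)\langle k\cdot p/q^2\rangle=\tfrac12(D-1)J,\qquad J=(1+w)H-1.
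$$

The term of $I_T$ containing $G$ thus averages to zero in every dimension. We write $N=(D-1)Je^r/2z$.

The Taylor coefficients of $H$ satisfy $(\epsilon)_j/(2-\epsilon)_j\le C\epsilon j^{-2+2\epsilon}$ for $j\ge1$. Hence, for $\epsilon\le1/8$,

$$
|H'(w)|\le C\epsilon(1-w)^{-1/4}.\tag{2.4}
$$

So $H-1$ is $O(\epsilon)$ in the Hölder space $C^{1/2}[0,1]$. With $\theta$ the step function, $h_0-\theta$, $h_1-\theta$, $h_2$ and $N$ are $O(e^{-|r|})$ for $|r|\ge1$.

### C. Renormalized equations and cut-offs

Subtracting the ultraviolet divergent terms, define

$$
\begin{aligned}
\mathcal V&=F(x)\!\int\! dr\,y^{-\epsilon}P\big[\xi f(h_1-\theta-\ell\ell'h_2)-NQ\big],\\
\mathcal M&=\sqrt x\!\int\! dr\,y^{-\epsilon}P\big[(D-1)\ell'(Gh_0-\theta)+\xi f(1+\ell^2)\ell'h_2-Nf(\ell'-\ell)+\ell NQ\big].
\end{aligned}\tag{2.5}
$$

In dimensional regularization, Eqs. (2.2) become

$$
\begin{aligned}
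F+\lambda_\epsilon\mathcal V-\lambda_\epsilon\xi\int_1^x\frac{dy}y\,y^{-\epsilon}PF&=\text{const},\\
M-\lambda_\epsilon\mathcal M+\lambda_\epsilon(D-1)\int_1^x\frac{dy}y\,y^{-\epsilon}PM&=\text{const}.
\end{aligned}\tag{2.6}
$$

These equations make sense at $\epsilon=0$, where they are the regulator-free equations of Ref. [7]. We call that system $\mathcal E(\lambda)$.

A *cut-off scheme* sets $D=4$ and restricts the terms of (2.3) with subscript $i=T,L,O$ to the balls $|k-c_ip|\le\Lambda$. The naive scheme has all $c_i=0$. The *modified* scheme of Refs. [3,6] omits $I_O$, which amounts to $c_T=c_L=0$ and $c_O=1$. The shift parameter in the integrals of Ref. [6] is the negative of ours.

## III. CONDITIONS FOR EQUIVALENCE OF THE TWO SCHEMES

### A. The surface terms

Put $T=\ln\Lambda^2$ and $x_1=\Lambda^2/[16(1+\max|c_i|)^2]$, and let $x\le x_1$. The boundary of the ball with centre $cp$ is

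$$
|k|=k_*=c|p|\cos\vartheta+(\Lambda^2-c^2x\sin^2\vartheta)^{1/2}\ge4|p|.
$$

In terms of $r$ it lies at $T-t+d$, where $d=2\ln(k_*/\Lambda)$ satisfies

$$
|d|+|\partial_td|\le Ce^{-(T-t)/2}.\tag{3.1}
$$

The linearly divergent parts of (2.3) are $I_T^0=3e^{r/2}\cos\vartheta$ and $I_O^0=-\xi e^{r/2}\cos\vartheta$. For the other three integrands put $I^0=0$. Define the shell integrals

$$
\mathcal S[I]=\Big\langle\int_{T-t}^{T-t+d}(I-I^0)\,dr\Big\rangle,\qquad \mathcal S_v=\mathcal S[I_T]+\mathcal S[I_L]+\mathcal S[I_O].
$$

Let $\mathcal V^>$ and $\mathcal M^>$ be the parts of (2.5) with $r>T-t$. If $F$ and $M$ are given only on a bounded range, continue them as constants.

**Lemma.** *Let*

$$
\delta=\frac\alpha{8\pi}\big[\,3c_T+\xi(1-c_O)\,\big]\tag{3.2}
$$

*and suppose $\delta\ne-1$. For $x\le x_1$ the cut-off equations are $\mathcal E(\lambda/(1+\delta))$ with $\mathcal V,\mathcal M$ replaced by $\mathcal V+E_v,\ \mathcal M+E_m$, where*

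$$
E_v=-\mathcal V^>+F\mathcal S_v,\qquad E_m=-\mathcal M^>+\sqrt x\,(\mathcal S[I'_T]+\mathcal S[I'_L])-M\mathcal S_v .
$$

*Proof.* Write each integral as its value on the ball $|k|\le\Lambda$ plus a signed shell. On the centred ball the averages of Sec. II B apply, and $I_O$ contributes $\xi\int_{-\infty}^0e^{2r}dr=\xi/2$. On the shell,

$$
\Big\langle\cos\vartheta\int_{T-t}^{T-t+d}e^{r/2}dr\Big\rangle=\frac{2\langle(k_*-\Lambda)\cos\vartheta\rangle}{|p|}=\frac c2,
$$

because the square root in $k_*$ is even in $\cos\vartheta$. These terms add the constant $\delta$ to $\Sigma_v$. By (2.2) they replace the leading $F$ and $M$ in (2.6) by $(1+\delta)F$ and $(1+\delta)M$. The subtracted terms are integrals from $x$ to $\Lambda^2$, which differ from those in (2.6) by constants. Dividing by $1+\delta$ gives the result. ∎

### B. A criterion for consistency with dimensional regularization

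Call a family of pairs $(F,M)$ *regular* if the following bounds hold uniformly:

- $0<F\le C(1+x)^{1/4}$ and $|M|\le C(1+x)^{1/4}$ for all $x>0$.
- On each compact subset of $(0,\infty)$, $F$ is bounded away from zero and both functions are Hölder continuous with a fixed exponent $\sigma>0$.

The mass function may change sign. By the Arzelà–Ascoli theorem, every regular sequence has a locally uniformly convergent subsequence.

**Theorem 1.** *Let $\alpha>0$, $\xi$ and $x_0\ge0$ be arbitrary, with $\delta\neq-1$. On $x>x_0$:*

*(a) every limit as $\epsilon\to0$ of a regular family of dimensionally regularized solutions solves $\mathcal E(\lambda)$;*

*(b) every limit as $\Lambda\to\infty$ of a regular family solving the cut-off equations for $x_0<x\le x_1$ solves $\mathcal E(\lambda/(1+\delta))$;*

*(c) a regular pair with $M\not\equiv0$ solves $\mathcal E(\lambda)$ for at most one $\lambda\neq0$.*

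*Proof.* Fix $x$. For $r\ge1$ we have $f,|\ell'|=O(e^{r/4})$ and $\omega=O(e^{r/2})$. Hence $G-1=O(e^{-3r/4})$ and $Q=O(e^{r/2})$, and the integrands in (2.5) are $O(e^{-r/2})$. For $r\le-1$ they are $O(e^{-|r|/2})$, since $f$ and $\ell'$ are bounded there. Near $r=0$, each factor $1/z$ or $z/(z^2+\omega^2)$ multiplies a quantity that is $O(|r|^\sigma)$, and $h_1,h_2=O(|r|^{-1/4})$ by (2.4). Dominated convergence in (2.6) gives (a).

On the shells, (2.3) and $n^2\le1$ give $I-I^0=O(e^{r/4})$. By (3.1) and the bounds just obtained, $E_v$ and $E_m$ tend to zero. The Lemma and dominated convergence give (b).

For (c), suppose the pair solves the equations at two couplings. Eliminating the integrals shows that $F$ and $M$ are constant for $x>x_0$, with $M\neq0$. Then $\mathcal M$ stays bounded as $x\to\infty$, while $\int_1^xPM\,dy/y$ diverges. This contradicts (2.6). ∎

Thus a massive limit can be common to the two schemes only if

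$$
3c_T+\xi(1-c_O)=0.\tag{3.3}
$$

The centre $c_L$ plays no role, and the modified scheme satisfies (3.3). A single ball for the whole integrand must have $c=\xi/(\xi-3)$. In the Yennie gauge $\xi=3$, no single ball of this family works.

### C. Massless, quenched QED₄ with the CP vertex

For $M\equiv0$ we have $Q=0$, and the equation is linear:

$$
F(x)+\lambda_\epsilon\xi\int dr\,y^{-\epsilon}F(y)h_1(r)=Z_2^{-1}.\tag{3.4}
$$

Let $g=\alpha\xi/4\pi$. In the modified cut-off scheme $h_1=\theta$, so $xF'=gF$ and $F=(x/\mu^2)^g$ for every $g$.

Gusynin *et al.* [5] solved (3.4) by a Hankel integral. They recovered this power law as $\epsilon\to0$ after approximating the kernel. The exact limit differs when $g>1$. Related Gamma-function singularities in $g$ occur in the Landau–Khalatnikov–Fradkin transformation [11].

**Theorem 2.** *Let $g>0$. For small $\epsilon>0$, Eq. (3.4) has exactly one continuous solution with $F(\mu^2)=1$ and $F(x)=O(\min(1,\sqrt x))$. For every $x>0$,*

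$$
\lim_{\epsilon\to0}F(x)=(x/\mu^2)^{\min(g,1)}.
$$

*The two schemes therefore agree if and only if $\alpha\xi\le4\pi$.*

*Proof.* Letting $x\to0$ and subtracting shows that (3.4) is equivalent to

$$
F(x)+\lambda_\epsilon\xi\int dr\,y^{-\epsilon}F(y)\,[h_1(r)-1]=0.
$$

The standard massless one-loop integral is

$$
\int dr\,e^{sr}h_0=C_\epsilon\,\frac{\Gamma(1+s)\Gamma(-s)}{\Gamma(1-\epsilon-s)\Gamma(2-\epsilon+s)},\qquad C_\epsilon=\Gamma(2-\epsilon)\Gamma(1-\epsilon),
$$

for $-1<\operatorname{Re}s<0$. Passing to $h_1=h_0-h_0'$ multiplies it by $1+s$. Subtracting $1$ continues the result to $0<\operatorname{Re}s<1$:

$$
\int dr\,e^{sr}(h_1-1)=-\frac{C_\epsilon\Psi(s)}{s\,\Psi(s+\epsilon)},\qquad \Psi(s)=\frac{\Gamma(1-s)}{\Gamma(2-\epsilon+s)}.\tag{3.5}
$$

The Mellin transform $\hat F(s)=\int F\,x^{-s-1}dx$ is analytic for $0<\operatorname{Re}s<1/2$. With $g_\epsilon=\lambda_\epsilon\xi C_\epsilon=g+O(\epsilon)$, the equation reads

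$$
\frac{\hat F(s)}{\Psi(s)}=\frac{g_\epsilon}s\,\frac{\hat F(s+\epsilon)}{\Psi(s+\epsilon)}.
$$

One solution for $\hat F/\Psi$ is $\Omega(s)=\Gamma(s/\epsilon)(g_\epsilon/\epsilon)^{-s/\epsilon}$. The ratio $\hat F/(\Psi\Omega)$ has period $\epsilon$, so it is entire. By Stirling's formula it grows at most like a polynomial times $e^{\pi|\operatorname{Im}s|/2\epsilon}$. As a function of $e^{2\pi is/\epsilon}$ it has removable singularities at $0$ and $\infty$, so it is constant. Hence

$$
F(x)\propto\frac1{2\pi i}\int_{c-i\infty}^{c+i\infty}ds\,\Omega(s)\Psi(s)x^s,\qquad0<c<1.\tag{3.6}
$$

Conversely, (3.6) solves the equation. The choice $c=1/2$ and a shift to $c=-\epsilon/2$ give the required bounds.

*Case $g<1$.* Take $c=g_\epsilon$ and $s=c+i\sqrt\epsilon\,\zeta$. Stirling's formula gives $\Omega(s)/\Omega(c)\to e^{-\zeta^2/2g}$. The product formula

$$
\Big|\frac{\Gamma(a+ib)}{\Gamma(a)}\Big|^2=\prod_{j\ge0}\Big[1+\frac{b^2}{(a+j)^2}\Big]^{-1}
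$$

bounds $|\Gamma(a+ib)/\Gamma(a)|$ by $(1+b^2/8a)^{-1}$ for $a\ge2$. Thus $|\Omega(s)/\Omega(c)|\le(1+\zeta^2/8c)^{-1}$. Since $\Psi$ is bounded on the contour, dominated convergence shows that (3.6), divided by $\sqrt\epsilon\,\Omega(c)$, tends to a positive multiple of $x^g$.

*Case $g=1$.* Take $c=1-\sqrt\epsilon$ and argue in the same way. Now $\Omega(s)/\Omega(c)\to e^{-i\zeta-\zeta^2/2}$, and $\sqrt\epsilon\,\Psi(s)\to1/[2(1-i\zeta)]$ boundedly. The limit is a multiple of $x$. It is nonzero because

$$
\int\frac{e^{-i\zeta-\zeta^2/2}}{1-i\zeta}\,d\zeta=\sqrt{2\pi}\int_0^\infty e^{-a-(a-1)^2/2}\,da>0.
$$

*Case $g>1$.* Move the contour to $1<c'<\min(2,g)$. The pole of $\Psi$ at $s=1$ gives $\Omega(1)x/\Gamma(3-\epsilon)$, and the remaining integral is $O(\Omega(c')x^{c'})$. For real $c>0$ we have $\epsilon\ln\Omega(c)\to c\ln(c/g)-c$, which decreases strictly for $c<g$. The pole therefore dominates exponentially.

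In each case we divide by the value at $\mu^2$. ∎

### D. Massive, quenched QED₄ with the CP vertex

We renormalize at the Euclidean mass, $F(m^2)=1$ and $M(m^2)=m$, and choose units with $m=1$. The convergence below is locally uniform, so it carries over to any other renormalization point by rescaling $F$.

The equations are imposed for $x\ge x_0=e^{-L}$, where $L\ge0$. Below $x_0$ the functions are continued as constants, in the same way in both schemes. Loop integrals still start at $y=0$.

Write $u=\ln F$ and $v=\ln M$ as functions of $t$. Let $[\phi]_j$ be the Hölder-$\frac12$ seminorm on $[j,j+1]$, $j\in\mathbb Z$. Let $\|\phi\|_j$ be this seminorm plus the supremum there. For functions defined only on a subinterval, these refer to the intersection.

Put $\eta=1/(24+L)$. Let $\mathcal B$ be the set of pairs $Y=(u,v)$ that vanish at $t=0$, are constant for $t\le-L$, and satisfy $[u]_j,[v]_j\le\eta$ for all $j$. This set is convex, and it is complete for the norm

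$$
\|(\phi,\psi)\|_*=\sup_je^{-|j|/4}\big([\phi]_j+[\psi]_j\big).
$$

For pairs vanishing at $t=0$, summing increments gives

$$
\|\phi\|_j+\|\psi\|_j\le Ce^{|j|/4}\|(\phi,\psi)\|_*.\tag{3.7}
$$

**Theorem 3.** *There is $\alpha_0>0$, depending only on $\xi$ and the centres $c_i$, such that the following holds for $0<\alpha\le\alpha_0/(1+L)^2$.*

*(a) $\mathcal E(\lambda)$ has exactly one solution $Y_\lambda$ in $\mathcal B$, and likewise for the coupling $\lambda/(1+\delta)$.*

*(b) For small $\epsilon>0$ the dimensionally regularized equations have exactly one solution $Y^\epsilon$ in $\mathcal B$, and*

$$
\|Y^\epsilon-Y_\lambda\|_*=O(\epsilon).
$$

*(c) For large $\Lambda$ the cut-off equations on $[x_0,x_1]$ have exactly one solution in $\mathcal B$ that is constant above $x_1$. This solution, and every other $Y^\Lambda\in\mathcal B$ solving them on $[x_0,x_1]$, satisfies*

$$
\|Y^\Lambda-Y_{\lambda/(1+\delta)}\|_*=O(\Lambda^{-1/2}).
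$$

*(d) The two limits coincide if and only if (3.3) holds.*

No expansion in $\alpha$ is made. The solutions extend to momenta with $\alpha\ln x\gg1$, and the end point may be as low as $\exp(-\text{const}/\sqrt\alpha)$.

*Proof.* Constants $C$ depend only on $\xi$ and the $c_i$. We take $0\le\epsilon\le\eta$ and $t\ge-L$. Put $\nabla_r\phi=\phi(t+r)-\phi(t)$ and

$$
X=(a,b,\varrho)=(\nabla_ru,\ \nabla_rv,\ 2v(t)-t).
$$

Then $f=e^a$, $\ell^2=e^\varrho$ and $\ell'=e^b\ell$. Both $R_1=\mathcal V/F$ and $R_2=\mathcal M/M$ have the form $\int dr\,y^{-\epsilon}\Phi(r,X)$. Steps 1 and 2 prove that, for $Y,Y'\in\mathcal B$,

$$
\|R_i\|_j\le C(1+L),\qquad \|R_i[Y]-R_i[Y']\|_j\le C(1+L)e^{|j|/4}\|Y-Y'\|_*.\tag{3.8}
$$

For the second bound it suffices to estimate the derivative along the segment from $Y'$ to $Y$. With $(\phi,\psi)=Y-Y'$, the derivative of $\Phi$ is

$$
\Phi_a\nabla_r\phi+\Phi_b\nabla_r\psi+2\Phi_\varrho\,\psi(t).\tag{3.9}
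$$

*Step 1: the region $|r|\ge1$.* Let $t_-=\max(-t,0)\le L$. On $\mathcal B$,

$$
|a|,|b|\le\eta(|r|+2),\qquad \ell^2\le Ce^{t_-},\qquad [X]_j\le C\ \text{ uniformly in }r.
$$

We also have

$$
P\ell'^2\le\min(e^r,\ell'^2),\qquad \frac{\omega^2}{z^2+\omega^2}\le\min\Big(1,\frac\omega{|z|}\Big).
$$

Insert these bounds and the decay of the kernels into (2.5). Every term of $\Phi$ is at most $Ce^{4\eta r}\min(1,e^{t_--r})$ for $r\ge1$, and at most $Ce^{-(1-2\eta)|r|}$ for $r\le-1$.

The first two $X$-derivatives obey the same bounds. Indeed, apart from exponentials, $X$ enters only through $P$ and $\omega^2/(z^2+\omega^2)$, which are logistic functions of $\varrho+2b$ and $\ln\omega$.

Since $\eta L\le1$ and $\epsilon\le\eta\le1/24$, the function $y^{-\epsilon}\Phi$ and these derivatives have the majorant

$$
C\min\big(1,e^{-(r-t_-)/2}\big)\quad(r\ge1),\qquad Ce^{-|r|/2}\quad(r\le-1).\tag{3.10}
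$$

Its integral is at most $C(1+L)$. Taking Hölder norms under the integral gives this region's part of the first bound in (3.8).

By (3.7), the increments in (3.9) have norm at most $C(e^{|j|/4}+e^{|j+r|/4})\|Y-Y'\|_*$. Integrating this against (3.10) gives its part of the second bound.

*Step 2: the region $|r|\le1$.* Here $P$, $P\ell^2$ and their $X$-derivatives are bounded. We use

$$
\frac{\omega^2}{z(z^2+\omega^2)}=\frac1z-\frac z{z^2+\omega^2}.
$$

Then $e^{-\epsilon r}\Phi$ splits into two parts. The first is $O(|r|^{-1/4})$ together with its $X$-derivatives, and is handled as in Step 1. The second is a finite sum of *singular terms* $\chi(r,X)\,\kappa(z,\omega)$, where:

- $\kappa$ is $1/z$ or $(\omega\partial_\omega)^i[z/(z^2+\omega^2)]$ for some $i\ge0$;
- $\chi$ and its $X$-derivatives are bounded and Hölder-$\frac12$ in $r$, by (2.4).

The $X$-derivatives of a singular term are sums of singular terms. Each $\kappa$ is odd in $z$, with $|\kappa|\le C/|z|$ and $|\partial_z\kappa|\le C/z^2$ uniformly in $\omega$. Moreover, the singular terms occurring in $\Phi$ vanish at $a=b=0$. Each contains a factor $1-e^a$, $e^b-1$ or $e^b-e^a$.

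We claim that for any singular term $K$, the operator

$$
\phi\mapsto\int_{-1}^1K(r,X)\,\nabla_r\phi\,dr\tag{3.11}
$$

is bounded from $C^{1/2}[j-1,j+2]$ to $C^{1/2}[j,j+1]$, uniformly on $\mathcal B$. To see this, write

$$
K=K_0(r,\varrho)+K_1(r,\varrho)+aK_2+bK_3,\qquad K_0=\chi(0;0,0,\varrho)\,\kappa(r,2e^\varrho).
$$

Here $K_1$ and $\partial_\varrho K_1$ are $O(|r|^{-1/2})$, since $z-r=O(r^2)$. The functions $K_2$, $K_3$ and their $X$-derivatives are $O(1/|r|)$.

The products $a\nabla_r\phi$ and $b\nabla_r\phi$ have Hölder norm $O(|r|^{1/2})$ in $t$. So the last three terms can be integrated in norm. The dependence of $K_0$ on $\varrho(t)$ is controlled by $\int|r|^{-1}|r|^{1/2}dr<\infty$.

There remains $K_0$ at fixed $\varrho$, for which we use the classical Plemelj–Privalov argument [12]. Compare two points $t,t'$ at small distance $h$. The range $|r|\le2h$ contributes $O(h^{1/2})$ at each point. On $2h<|r|\le1$ the kernel is odd, so we may subtract $\phi(t)$ in place of $\phi(t')$. After changing the variable to the argument of $\phi$, the kernels differ by $O(h/r^2)$. This contributes $O(h\int_h^1r^{-3/2}dr)=O(h^{1/2})$. The mismatched end intervals also give $O(h^{1/2})$. The claim follows.

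The singular part $\Phi^s$ of $\Phi$ can be written as

$$
\Phi^s=\int_0^1\big(a\Phi^s_a+b\Phi^s_b\big)(r,\sigma a,\sigma b,\varrho)\,d\sigma,
$$

and the same is true of $\Phi^s_\varrho$. So (3.11) bounds the integral of $\Phi^s$ and of all three terms in (3.9). The remaining factor $e^{-\epsilon t}$ is bounded in Hölder norm. This proves (3.8).

The integrands are linear in each of $y^{-\epsilon}$, $D-1$ and the angular kernels. Apply the same estimates to the difference between their values at $\epsilon$ and at $0$. By (2.4),

$$
\|R_i^{\epsilon}-R_i^{0}\|_j\le C_L\,\epsilon\,(1+|j|),\tag{3.12}
$$

where $C_L$ may depend on $L$.

*Step 3: the cut-off remainders.* Let $T\ge L$ and $x_1\ge1$, and put $e_1=E_v/F$ and $e_2=E_m/M$. We show that, on $[x_0,x_1]$,

$$
\|e_i\|_j\le Ce^{-(T-\max(j,0))/3},\tag{3.13}
$$

and that $e_i$ obeys the second bound in (3.8).

For the tails $\mathcal V^>$ and $\mathcal M^>$, both statements follow from (3.10). This includes the contribution of the moving end point $r=T-t$.

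On a shell, $T\ge L$ gives $\ell^2\le Ce^{r/2}$. By (2.3) and the inequalities of Step 1, the functions $I-I^0$ and $I'/\ell$ are $O(e^{4\eta r})=O(e^{r/6})$. So are their derivatives in $r$ and $X$.

Substitute $r=T-t+\sigma d$ with $0\le\sigma\le1$. Then $a=u(T+\sigma d)-u(t)$ has bounded Hölder seminorm in $t$, and so has $b$. The Jacobian $d$ supplies the factor (3.1), which gives the bound $Ce^{-(T-t)/3}$ and hence (3.13).

In the derivative (3.9), this bound is multiplied by $C(e^{|j|/4}+e^{T/4})\|Y-Y'\|_*$. The product is at most $Ce^{|j|/4}\|Y-Y'\|_*$, as required.

*Step 4: the fixed point.* Differentiating (2.6) gives linear differential equations for $F(1+\lambda_\epsilon R_1)$ and $M(1-\lambda_\epsilon R_2)$. Solving them shows that (2.6) is equivalent to $Y=\mathcal T_\epsilon Y$, where $\mathcal T_\epsilon Y=(\tilde u,\tilde v)$ is

$$
\begin{aligned}
\tilde u&=-\ln(1+\lambda_\epsilon R_1)+\lambda_\epsilon\xi\int_1^x\frac{dy}y\,\frac{y^{-\epsilon}P}{1+\lambda_\epsilon R_1(y)}+\text{const},\\
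\tilde v&=-\ln(1-\lambda_\epsilon R_2)-\lambda_\epsilon(D-1)\int_1^x\frac{dy}y\,\frac{y^{-\epsilon}P}{1-\lambda_\epsilon R_2(y)}+\text{const}.
\end{aligned}
$$

The constants make both functions vanish at $t=0$, and both are held constant below $x_0$.

For small $\epsilon$ we have $\lambda_\epsilon\le2\lambda$. By (3.7) and (3.8),

$$
[\tilde u]_j,[\tilde v]_j\le C\lambda(1+L),\qquad \|\mathcal T_\epsilon Y-\mathcal T_\epsilon Y'\|_*\le C\lambda(1+L)\|Y-Y'\|_*.
$$

For small enough $\alpha_0$, the map $\mathcal T_\epsilon$ therefore sends $\mathcal B$ into itself and contracts by a factor $1/2$. We may also assume $|\delta|\le1/2$, so the same holds at coupling $\lambda/(1+\delta)$. This proves (a), and existence and uniqueness in (b). For $\epsilon>0$ the factor $y^{-\epsilon}$ makes $F$ and $M$ bounded, so $Z_2$ and $m_0$ are finite and the original equation (2.1) holds.

For any $Y\in\mathcal B$, contraction gives

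$$
\|Y-Y_\lambda\|_*\le2\|Y-\mathcal T_0Y\|_*.\tag{3.14}
$$

For $Y=Y^\epsilon$ the right side is $O(\epsilon)$ by (3.12). This completes (b).

For the cut-off, replace $\lambda$ by $\lambda/(1+\delta)$ and $R_i$ by $R_i+e_i$, as in the Lemma, and hold the image constant above $x_1$. By Step 3 this map is again a contraction of $\mathcal B$.

Now let $Y^\Lambda\in\mathcal B$ be any solution on $[x_0,x_1]$, and apply (3.14) at coupling $\lambda/(1+\delta)$. On unit intervals below $\ln x_1$, the seminorm of $Y^\Lambda-\mathcal T_0Y^\Lambda$ is bounded by (3.13). On the others it is at most $4\eta$, and there $j\ge T-C$. After multiplication by $e^{-|j|/4}$, both bounds are $O(e^{-T/4})=O(\Lambda^{-1/2})$. This proves (c).

Part (d) follows from (b), (c) and Theorem 1(c). ∎

### E. Translational invariance is not sufficient

A Dirac structure that vanishes in four dimensions can leave a finite trace in dimensional regularization. This mechanism is familiar from evanescent operators [13]. It also occurs with ordinary transverse vertices.

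Add to the CP vertex the term

$$
\beta\,\Delta A\Big[U_\mu+\frac{2V_\mu}{x+y}\Big],\qquad U_\mu=\gamma_{[\mu}\gamma_\rho\gamma_{\sigma]}k_\rho p_\sigma,\qquad V_\mu=q^2n_\mu(\not k+\not p),\tag{3.15}
$$

where $\beta$ is a constant and the antisymmetrization has unit weight. Up to normalization, $U$ and $V$ are the Ball–Chiu tensors $T^8$ and $T^2$. The form factors are of the type used in Ref. [14] and do not depend on $D$. The addition preserves the Ward identity and vanishes for free fields.

**Theorem 4.** *Let $M\equiv0$. In four dimensions the integrand of the self-energy is independent of $\beta$ at every loop momentum. In dimensional regularization, as $\epsilon\to0$, the coefficient of $\lambda^2$ in $F(x)/F(\mu^2)$ changes by*

$$
\tfrac32\,\beta\xi\ln(x/\mu^2).
$$

*Moreover, if $3\beta\lambda\ne2$, every limit of a regular family of dimensionally regularized solutions is a power of $x$ with exponent $g/(1-\frac32\beta\lambda)$.*

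*Proof.* Both tensors are transverse. Their traces are

$$
\tfrac14\operatorname{tr}[\not p\,\gamma_\mu\not k\,U_\mu]=-(D-2)q^2n^2,\qquad \tfrac14\operatorname{tr}[\not p\,\gamma_\mu\not k\,V_\mu]=(x+y)q^2n^2.
$$

The bracket in (3.15) therefore gives $2\epsilon q^2n^2$, which proves the first statement.

For $\epsilon>0$, the left side of (3.4) acquires the term

$$
-2\epsilon\beta\lambda_\epsilon\int dr\,y^{-\epsilon}[F(x)-F(y)]\,W(r),\qquad W=\frac{e^r\langle n^2\rangle}{xz}.\tag{3.16}
$$

Here $W=(D-1)/D+O(e^{-r/2})$ for $r\ge1$. Also $W=O(1/|r|)$ near $r=0$, and $W=O(e^{2r})$ for $r\le-1$.

Expand $Z_2F=1+\lambda_\epsilon F_1+\lambda_\epsilon^2F_2+\cdots$. Eq. (3.5), continued to $s=-\epsilon$, gives $F_1=-\xi x^{-\epsilon}[1+O(\epsilon)]/\epsilon$. The $\beta$-dependent part of $F_2$ is then

$$
-2\beta\xi[1+O(\epsilon)]\,x^{-2\epsilon}\!\int\! dr\,e^{-\epsilon r}(1-e^{-\epsilon r})W=-\frac{3\beta\xi}{4\epsilon}[1+O(\epsilon)]\,x^{-2\epsilon}.
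$$

The $O(\epsilon)$ terms do not depend on $x$. Subtracting the value at $\mu^2$ gives the second statement.

For a regular family, replacing $W$ by $\theta(r)(D-1)/D$ changes (3.16) by $O(\epsilon)$. The term containing $F(x)$ then tends to $-\frac32\beta\lambda F(x)$. The term containing $F(y)$ is a constant plus $O(\epsilon)$, locally uniformly in $x$. The limiting equation is therefore $(1-\frac32\beta\lambda)\,xF'=gF$. ∎

The addition (3.15) changes neither the one-loop matching nor the behaviour of the four-dimensional integrand under shifts. The prescription of Ref. [6] thus gives $(x/\mu^2)^g$ for every $\beta$, and disagrees with dimensional regularization when $\beta\xi\neq0$. More generally, no rule based only on the four-dimensional self-energy integrand can reproduce dimensional regularization for all $\beta$.

## IV. CONCLUSIONS AND OUTLOOK

For the CP vertex, the effect of a shifted cut-off on the renormalized fermion propagator is the single number $\delta$ of Eq. (3.2). Its vanishing is necessary and sufficient for equivalence with dimensional regularization in the setting of Theorem 3. In that setting this proves the agreement found numerically in Refs. [4,6,8], with error bounds.

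The equivalence has two limitations. For the massless CP equation it fails when $\alpha\xi>4\pi$. For other transverse vertices it can fail at order $\alpha^2$, even after translational invariance has been imposed.

Several points remain open:

- We have not evaluated $\alpha_0$. The massive solutions at the couplings of the numerical studies are covered only by Theorem 1, which assumes uniform bounds.
- Theorem 3 needs an infrared end point. The last term of $Q$ produces $\int_x^{m^2}(dy/y)[1-B(x)/B(y)]$, whose sensitivity to $B(x)$ grows like $\ln(m^2/x)$. We make no claim of uniqueness at $x_0=0$.
- We construct cut-off solutions on $[x_0,x_1]$. Solutions imposed all the way up to $\Lambda^2$ obey the same error bound if they lie in $\mathcal B$, but we have not proved that they exist.
- The photon equation is not treated. Theorem 4 suggests that the Dirac algebra of the chosen vertex should be checked in $D$ dimensions there as well.

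## References

1. D. C. Curtis and M. R. Pennington, Phys. Rev. D **42**, 4165 (1990); **44**, 536 (1991).
2. J. S. Ball and T. W. Chiu, Phys. Rev. D **22**, 2542 (1980).
3. Z. Dong, H. J. Munczek and C. D. Roberts, Phys. Lett. B **333**, 536 (1994).
4. A. W. Schreiber, T. Sizer and A. G. Williams, Phys. Rev. D **58**, 125014 (1998), hep-ph/9804385.
5. V. P. Gusynin, A. W. Schreiber, T. Sizer and A. G. Williams, Phys. Rev. D **60**, 065007 (1999), hep-th/9811184.
6. A. Kızılersü, T. Sizer and A. G. Williams, hep-ph/0001147.
7. A. Kızılersü, A. W. Schreiber and A. G. Williams, hep-th/0010161.
8. A. Kızılersü, T. Sizer and A. G. Williams, hep-ph/0101188.
9. A. Kızılersü, T. Sizer and A. G. Williams, arXiv:1310.3160.
10. S. Paycha, arXiv:0706.2552; arXiv:0708.0531.
11. S. Jia and M. R. Pennington, arXiv:1610.06436.
12. N. I. Muskhelishvili, *Singular Integral Equations* (Noordhoff, Groningen, 1953).
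13. A. J. Buras and P. H. Weisz, Nucl. Phys. B **333**, 66 (1990); M. J. Dugan and B. Grinstein, Phys. Lett. B **256**, 239 (1991).
14. A. Bashir, R. Bermudez, L. Chang and C. D. Roberts, Phys. Rev. C **85**, 045205 (2012), arXiv:1112.4847.
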